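\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\bH{\mathbb{H}}
\def\e{\varepsilon}
\def\vt{\vartheta}
\def\d{{\sf d}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\Lin{\mathcal{L}_{\rm in}}
\def\Lout{\mathcal{L}_{\rm out}}
\def\Xin{X_{\rm in}}
\def\Xout{X_{\rm out}}
\def\Rp{\operatorname{Re}}
\def\Ip{\operatorname{Im}}

\begin{document}

\title[Finite time edge formation]{Finite time edge formation in a nonlocal nonlinear diffusion equation of image processing}
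\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regularization of the Perona--Malik equation by a fractional derivative of order $1-\e$ is shown to develop singularities from smooth periodic data for every $0<\e<1/3$. The gradient blows up in finite time, the diffusivity vanishes at a point, and a cusp appears there. Every smooth function is a limit of such data in $C^\alpha$, for all $\alpha$ below the scaling exponent $1-\e$. The proof rests on the construction of infinitely many self-similar profiles by means of Wiener--Hopf theory and a zero count for a difference equation.
\end{abstract}
\maketitle

\section{\bf Introduction}

The diffusion proposed by Perona and Malik \cite{PM} in 1990 was designed to remove noise from an image while sharpening its contours. It is backward parabolic exactly where the sharpening takes place, and is ill-posed \cite{Kic}. Many regularizations have been considered; see the survey \cite{G15} and, for a recent contribution, \cite{CFP}. If the gradient in the diffusivity is mollified, as in \cite{CLMC}, the problem becomes well-posed, but solutions are smooth for all positive times and sharp contours are lost. The milder remedy of Guidotti and Lambers \cite{GL,G09} replaces that gradient by a derivative of order $1-\e$. In one dimension, and in the form studied by Guidotti and Shao \cite{GS}, it reads
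\begin{equation}\label{PM}
\partial_t u=\partial_x\bigl(a(\partial^{1-\e}u)\,\partial_xu\bigr)\quad\text{on }\T=\R/2\mathbb Z,\qquad a(v)=\frac1{1+v^2},
\end{equation}
where $\partial^{1-\e}e^{i\pi nx}=i\pi n|n|^{-\e}e^{i\pi nx}$. The Perona--Malik equation is the case $\e=0$.

Equation \eqref{PM} is locally well-posed for smooth data. It also accommodates \emph{edges}, that is, points at which $\partial^{1-\e}u$ is infinite and the diffusivity vanishes. Guidotti and Shao constructed solutions whose data have jumps and proved a stability result for piecewise constant functions when $\e$ is close to $1$. In their theory the edges are prescribed by the initial datum. As far as we know, it has remained open, for every $\e\in(0,1)$, whether the equation can \emph{create} an edge. This is the global regularity problem for \eqref{PM}. It is also the question whether the regularization retains the feature for which the Perona--Malik model was invented.

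We prove that edges are created for every $0<\e<1/3$, and thus for all members of the family that are close to the Perona--Malik equation. More precisely, let a smooth function, a point $x_0$ and an exponent $\alpha<1-\e$ be given. Then arbitrarily $C^\alpha$-small smooth perturbations of this function produce solutions that become singular at $x_0$ after an arbitrarily short time. At the singular time the solution has a cusp $\operatorname{sign}(x-x_0)|x-x_0|^\beta$, and infinitely many exponents $\beta$, accumulating at $1-2\e$, occur. The bound on $\alpha$ is the one dictated by the scaling of the equation. Nothing is claimed for $\e\geq1/3$.

The number $1/3$ arises as follows. For large gradients $a(v)\approx v^{-2}$, and the steady states of the resulting equation solve the fractional Lane--Emden equation $(-\partial_x^2)^{\e/2}v=cv^2$. This equation is Sobolev supercritical exactly if $\e<1/3$. In that range it has a singular solution, and a regular solution that oscillates about the singular one at infinity. We obtain self-similar solutions by matching the two. For the supercritical heat equation such profiles go back to Troy \cite{Troy} and Budd and Qi \cite{BQ}, and we borrow the matching idea from Collot, Rapha\"el and Szeftel \cite{CRS}; see \cite{NWZ} for the Keller--Segel system. These constructions rest on ordinary differential equations, whereas our profile equation is nonlocal and the similarity exponent is one of its unknowns. Regular solutions of the supercritical fractional Lane--Emden equation were studied by Ao, Chan, Gonz\'alez and Wei \cite{ACGW}; we include proofs of what is needed here. An essential input is the uniqueness theorem of Frank, Lenzmann and Silvestre \cite{FLS}. The passage from a profile to a periodic solution follows the philosophy of Kondrat'ev \cite{Kon} and of Mazzeo and Pacard \cite{MP}, and requires no knowledge of the spectrum of the profile.

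Section 2 introduces the profile equation and analyzes the regular steady state. The profiles are constructed in Section 3, and Section 4 turns them into solutions of \eqref{PM}. The main results are Theorems \ref{thm:profiles} and \ref{thm:blowup}.

\subsection{Notations}
Throughout, $0<\e<1/3$ and
$$
\beta_0=1-2\e,\qquad \nu=\tfrac12(1-3\e),\qquad h=2-2\e,\qquad \vt_1=\tfrac1{20}\e,\qquad \vt_2=\tfrac34\e .
$$
We write $A\sim B$ if $A/B$ lies between two positive constants. The two-sided Laplace transform is $\widehat f(z)=\int_\R f(\xi)e^{-z\xi}d\xi$. The space $L_\infty^\vt$ consists of all $f$ with $e^{-\vt\xi}f\in L_\infty(\R)$, and
$$
\Xin=L_\infty^0\cap L_\infty^{\vt_2},\qquad \Xout=L_\infty^{\vt_1}\cap L_\infty^{\vt_2}.
$$

\section{\bf The Scale Invariant Equation in a Weighted $L_\infty$-Framework}

\subsection{Passing to logarithmic variables}
Periodic functions are viewed as functions on $\R$. For a suitable $c_\e>0$, the operator
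$$
\cD w(x)=c_\e\int_0^\infty\frac{w(x+z)+w(x-z)-2w(x)}{z^{3-\e}}\,dz
$$
satisfies $\cD w=\partial^{1-\e}w_x$ on $\T$. Hence $u=w_x+{\rm const}$ solves \eqref{PM} whenever $w$ is a smooth periodic solution of
\begin{equation}\label{W}
\cN(w):=w_t-a(\cD w)\,w_{xx}=0 .
\end{equation}
Near a singularity, \eqref{W} will be approximated by
\begin{equation}\label{W0}
w_t=(\cD w)^{-2}w_{xx}\quad\text{in }\bH:=\R\times(-\infty,0).
\end{equation}
Let $\cI R=c'_\e|\cdot|^{\e-1}*R$, normalized by $\cI|y|^{-2\e}=|y|^{-\e}$. This is a positive multiple of $(-\partial_y^2)^{-\e/2}R$. If $w''$ is continuous and $O(|x|^{\beta-1})$ with $0<\beta<1-\e$, then Fubini's theorem gives $\cD w=c''_\e\,\cI w''$ with $c''_\e>0$. A \emph{profile} with exponent $\beta$ is a positive, even, continuous function $R$ such that $|y|^{1-\beta}R(y)$ has a positive limit at infinity and
\begin{equation}\label{profile}
J'=yR-\beta U,\qquad\text{where}\quad J=\frac{R}{(\cI R)^2},\quad U(y)=\int_0^yR .
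\end{equation}
Given a profile, put $W=(yU-J)/(1+\beta)$, so that $W'=U$. Direct substitution shows that
\begin{equation}\label{wstar}
w_*(x,t)=\tau^{(1+\beta)/m}\,W(x\tau^{-1/m}),\qquad m=2\beta+2\e,\quad \tau=-mt/(c''_\e)^{2},
\end{equation}
solves \eqref{W0}.

For $y=e^\xi$ write $R(y)=y^{-2\e}f(\xi)$. Then $\cI R=y^{-\e}k*f$ and $\beta_0U=y^{\beta_0}\ell*f$, with the probability densities
$$
k(\xi)=c'_\e e^{-\nu\xi}\Bigl(\bigl|2\sinh\tfrac\xi2\bigr|^{\e-1}+\bigl(2\cosh\tfrac\xi2\bigr)^{\e-1}\Bigr),\qquad \ell(\xi)=\beta_0e^{-\beta_0\xi}\one_{\xi>0}.
$$
With $J$ regarded as a function of $\xi$, equation \eqref{profile} becomes
\begin{equation}\label{P}
f=g^2J,\qquad g=k*f,\qquad J'=e^{h\xi}\Bigl(f-\frac\beta{\beta_0}\,\ell*f\Bigr).
\end{equation}
It has the solution $f=J=1$, $\beta=\beta_0$. This is the \emph{singular steady state} $R=|y|^{-2\e}$.

\subsection{Convolution operators on weighted spaces}
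The kernel $k$ behaves like $e^{\e\xi}$ at $-\infty$, like $e^{-\beta_0\xi}$ at $+\infty$, and like $|\xi|^{\e-1}$ at $0$. Consequently, if $f\in L_\infty^\vt$ and $-\beta_0<\vt<\e$, then
\begin{equation}\label{holder}
\|k*f\|_{C^\e[\xi,\xi+1]}+\|\ell*f\|_{C^\e[\xi,\xi+1]}\leq Ce^{\vt\xi}\|f\|_{L_\infty^\vt}.
\end{equation}
Moreover,
\begin{equation}\label{endpoint}
k*f\in L_\infty^\e\quad\text{if } f\in L_\infty^\vt\cap L_\infty^{\vt'},\ \vt<\e<\vt'.
\end{equation}
Set $M=\widehat k$. It is holomorphic in the strip $-\beta_0<\Rp z<\e$, and $M(0)=1$.

\begin{lem}\label{lem:symbol}
In this strip, $\Ip M(x+i\theta)$ has the sign of $(x+\nu)\theta$. The function $1-2M$ has exactly two zeros $z_\pm=-\nu\pm i\omega$, $\omega>0$, and they are simple. For $-\nu<x<\e$, the argument of $1-2M(x+i\theta)$ increases from $0$ to $2\pi$ in total as $\theta$ runs through $\R$.
\end{lem}
\begin{proof}
Let $\zeta=z+\nu$ and $\lambda_n=\frac{1-\e}2+2n$. The classical formula for the Riesz potential of a power, and the product formula for $\Gamma$, give
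$$
M(z)=C\,\frac{\Gamma(\frac{\lambda_0-\zeta}2)\,\Gamma(\frac{\lambda_0+\zeta}2)}{\Gamma(\frac{\lambda_0+\e-\zeta}2)\,\Gamma(\frac{\lambda_0+\e+\zeta}2)}
=M(-\nu)\prod_{n\geq0}\frac{1-\zeta^2/(\lambda_n+\e)^2}{1-\zeta^2/\lambda_n^2}.
$$
If $\Ip\zeta^2>0$, the argument of the $n$-th factor is the angle under which $[\lambda_n^2,(\lambda_n+\e)^2]$ is seen from $\zeta^2$. These intervals are disjoint, so $\arg M\in(0,\pi)$. This proves the first assertion. For real $\zeta^2<\lambda_0^2$ each factor is positive and has a positive derivative with respect to $\zeta^2$. Also $M\to0$ as $|\Ip z|\to\infty$. The remaining assertions therefore follow once we show that $M(-\nu)>1/2$.

Since $M(0)=1$, the number $M(-\nu)$ is the product of the reciprocal factors at $\zeta=\nu$. The one with $n=0$ equals
$$
\frac{(1-2\e)(1+\e)^2}{2(1-\e)^3}=\frac12\Bigl(1+\frac{\e(3-6\e-\e^2)}{(1-\e)^3}\Bigr)\geq\frac12\Bigl(1+\frac89\e\Bigr).
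$$
The logarithm of the product of the others is
$$
-\sum_{n\geq1}\int_{\lambda_n}^{\lambda_n+\e}\frac{2\nu^2\,dx}{x(x^2-\nu^2)}\geq-\sum_{n\geq1}\frac{\e}{15n^3}\geq-\frac\e{10}.
$$
Finally, $(1+\frac89\e)(1-\frac1{10}\e)>1$.
\end{proof}

For $b\in\C$ put $E_b(\xi)=\Rp(be^{z_+\xi})$. Then $2k*E_b=E_b$.

\begin{lem}\label{lem:conv}
Let $-\beta_0<\vt<\e$ and $\vt\neq-\nu$.
\begin{itemize}
\item[(i)] The operator $I-2k*$ has an inverse $I+\Gamma_\vt*$ on $L_\infty^\vt$, and $\Gamma_\vt=\Gamma_0$ if $\vt>-\nu$.
\item[(ii)] If $\vt<-\nu$, $r$ is bounded and $r-2k*r\in L_\infty^\vt$, then $r-E_b\in L_\infty^\vt$ for some $b\in\C$.
\item[(iii)] If $\vt>-\nu$, the compression of $I-2k*$ to $L_\infty^\vt(\R_\pm)$ is a Fredholm operator of index $\pm1$.
\end{itemize}
\end{lem}
\begin{proof}
Wiener's lemma provides $\Gamma_\vt\in e^{\vt\xi}L_1$ with transform $2M/(1-2M)$ on the line $\Rp z=\vt$. By the residue theorem, $\Gamma_0-\Gamma_\vt$ vanishes if $\vt>-\nu$ and has the form $E_c$ otherwise. This gives (i). In (ii), the function $F=r-2k*r$ lies in $L_\infty^0\cap L_\infty^\vt$, and $r=F+\Gamma_\vt*F+E_c*F$.

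For (iii) we use Krein's theorem \cite{Kre}: if $K\in L_1(\R)$ and $1-\widehat K(i\theta)$ does not vanish, then the compression of $I-K*$ to $L_\infty(\R_+)$ is Fredholm, and its index is the winding number of $\theta\mapsto1-\widehat K(i\theta)$. We apply it to $K=2e^{-\vt\xi}k$ and to its reflection.
\end{proof}

By the Arzel\`a--Ascoli theorem, an operator with values in $\Xin$ or $\Xout$ is compact if the image of the unit ball is equicontinuous on bounded subsets of each open half-line and is uniformly small near $\pm\infty$ relative to the weight. This applies to $\one_{\R_\pm}k*\one_{\R_\mp}$ and $\one_{\R_\pm}\ell*\one_{\R_\mp}$ on either space. Indeed, a function supported in $\R_+$ stays in $L_\infty^\vt$ when $\vt$ is increased, and one supported in $\R_-$ stays there when $\vt$ is decreased.

\subsection{The regular steady state}

\begin{prop}\label{prop:Q}
There is a positive even function $Q$, nonincreasing in $|y|$, with $Q=\cI(Q^2)$. The function $q(\xi)=e^{2\e\xi}Q(e^\xi)^2$ solves $q=(k*q)^2$ and tends to $1$ as $\xi\to\infty$. The functions $Q$ and $q$ are smooth, are bounded together with all derivatives, and $q,q'\in L_\infty^{2\e}$.
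\end{prop}
\begin{proof}
(i) Let $0<\kappa<1$. By Schauder's theorem, the map
$$
v\mapsto\kappa+(1-\kappa)\,\frac{\cI(v^2\one_{[-1,1]})}{\cI(v^2\one_{[-1,1]})(0)}
$$
has a fixed point among the continuous even functions $v:[-1,1]\to[\kappa,1]$ that are nonincreasing in $|y|$. After a dilation we obtain $v_\kappa=\kappa+\cI R_\kappa$, where $R_\kappa=v_\kappa^2\one_{[-y_\kappa,y_\kappa]}$ and $v_\kappa(0)=1$. Monotonicity gives $v_\kappa(y)\geq cy^\e v_\kappa(y)^2$ for $0<y\leq y_\kappa$. Hence $R_\kappa\leq\min\{1,C|y|^{-2\e}\}$. By Helly's theorem and dominated convergence, a sequence $\kappa\to0$ produces
$$
Q=\cI R,\qquad R=Q^2\one_{(-y_0,y_0)},\qquad Q(0)=1,\qquad 0<y_0\leq\infty .
$$
In logarithmic variables, $f=g^2\one_{\xi<\log y_0}$ with $g=k*f$, and $f\in L_\infty^0\cap L_\infty^{2\e}$. Since $R$ is monotone, $f'\leq2\e f$ as measures. The variation of $f$ on a unit interval is therefore bounded by a multiple of its supremum there.

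(ii) For real $\varphi\in L_1\cap BV$, Parseval's identity and Lemma \ref{lem:symbol} give
\begin{equation}\label{poho}
\mathfrak b(\varphi):=\int\varphi\,(k*\varphi)'\,d\xi=-\frac1{2\pi}\int\theta\,\Ip M(i\theta)\,|\widehat\varphi(i\theta)|^2d\theta\leq0 .
\end{equation}
If $y_0$ were finite, we would have $\mathfrak b(f)=\frac13g(\log y_0)^3>0$. Thus $y_0=\infty$ and $f=q$. The statements on smoothness follow by iteration, because $\cI$ and $k*$ raise H\"older regularity by $\e$.

(iii) Let $\varphi=q\one_{\xi<\xi_0}$. Since $\int_{-\infty}^{-\eta}k\leq Ce^{-\e\eta}$, we have
$$
|\mathfrak b(\varphi)|=\Bigl|\tfrac13g(\xi_0)^3-\int_{-\infty}^{\xi_0}q\;k*(q\one_{\xi>\xi_0})'\,d\xi\Bigr|\leq C\sup_{\xi\geq\xi_0}q .
$$
Let $\chi$ be a Schwartz function whose Fourier transform has compact support in $\R\setminus\{0\}$. Letting $\xi_0\to\infty$ in \eqref{poho}, we find
\begin{equation}\label{dissip}
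\|\chi*q\|_{L_2}^2\leq C_\chi\limsup_{\xi\to\infty}q .
\end{equation}
In particular, $\chi*q\to0$ at $+\infty$. Every limit of translates $q(\cdot+\xi_n)$ with $\xi_n\to\infty$ is thus a bounded function with spectrum in $\{0\}$, hence a constant. By the equation this constant is $0$ or $1$. As $q$ is continuous, it tends to $0$ or to $1$. In the first case \eqref{dissip} would force $q$ to be constant, and so $q=0$, which is false.
\end{proof}

We shall use the following result of Frank, Lenzmann and Silvestre \cite[Theorem 1]{FLS}, in dimension one. Let $0<s<1$, and let $V$ be even, bounded, nondecreasing in $|y|$, and H\"older continuous with an exponent greater than $\max\{0,1-2s\}$. Then the bounded even solutions of $(-\partial_y^2)^s\Psi+V\Psi=0$ that vanish at infinity form a space of dimension at most one.

\begin{lem}\label{lem:inner}
The operator $\Lin\phi=\phi-2\sqrt q\,k*\phi$ maps $\Xin$ onto $\Xin$. Its kernel is spanned by $q'$.
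\end{lem}
\begin{proof}
Up to a compact operator, $\Lin$ is the direct sum of the identity on $\R_-$ and the compression of $I-2k*$ to $L_\infty(\R_+)$. It therefore has index $1$. Clearly $\Lin q'=0$.

If $\Lin\phi=0$, then $\phi\in L_\infty^0\cap L_\infty^{\e+\vt_2}$, and so $k*\phi\in L_\infty^0\cap L_\infty^\e$ by \eqref{endpoint}. Hence $\Psi(y)=|y|^{-\e}(k*\phi)(\log|y|)$ is bounded and $O(|y|^{-\e})$, and it solves $\Psi=\cI(2Q\Psi)$. Thus $\Psi$ is smooth and $(-\partial_y^2)^{\e/2}\Psi=cQ\Psi$ with $c>0$. By the result just quoted, the kernel of $\Lin$ is one-dimensional. Surjectivity follows.
\end{proof}

\begin{prop}\label{prop:osc}
There is a $B\in\C\setminus\{0\}$ such that $q-1-E_B\in L_\infty^{-3\nu/2}$.
\end{prop}
\begin{proof}
(i) The function $r=q-1$ solves $r-2k*r=(k*r)^2$. Let $V=\one_{\xi>\xi_0}k*r$ with $\xi_0$ large, so that $\|V\|_\infty$ is small. Then $r-2k*r-V\,k*r$ is bounded and vanishes for $\xi>\xi_0$. By Lemma \ref{lem:conv}(i), the operator $I-2k*-V\,k*$ is inverted by the same Neumann series on $L_\infty^0$ and on $L_\infty^{-3\nu/4}$. Hence $r\in L_\infty^{-3\nu/4}$ and $(k*r)^2\in L_\infty^{-3\nu/2}$. Since $3\nu/2<\beta_0$, Lemma \ref{lem:conv}(ii) gives the expansion with some $B\in\C$.

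(ii) Suppose that $B=0$. Then $(k*r)^2\in L_\infty^\vt$ for $-3\nu\leq\vt\leq0$. As $2\nu<\beta_0$, Lemma \ref{lem:conv}(ii) now shows that $r\in L_\infty^\vt$ for some $\vt<-2\nu$. Interpolating with the bounds on the higher derivatives, we see that $q'$ and $Z:=k*q'$ also belong to such a space. In particular, $e^{2\nu\xi}q'$ and $e^{2\nu\xi}Z$ are integrable. The operator $k*$ is symmetric with respect to $e^{2\nu\xi}d\xi$, because $e^{\nu\xi}k$ is even. Since $2\sqrt q\,Z=q'$, it follows that
$$
\int e^{2\nu\xi}Z\,\Lin\phi\,d\xi=\int e^{2\nu\xi}(Z-k*q')\,\phi\,d\xi=0,\qquad\phi\in\Xin .
$$
As $Z=(\sqrt q)'$ does not vanish identically, this contradicts Lemma \ref{lem:inner}.
\end{proof}

\section{\bf Self-Similar Profiles}

Write $J=1+j$ and $\beta=\beta_0+\delta$. Then \eqref{P} takes the form
$$
f=g^2(1+j),\qquad j'=e^{h\xi}(g^2j-H),\qquad H=(1+\delta/\beta_0)\,\ell*f-g^2 .
$$
We solve the differential equation from the right, by means of
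$$
j(\xi)=\cG_gH(\xi):=\int_\xi^\infty e^{h\eta}\exp\Bigl(-\int_\xi^\eta e^{h\eta'}g(\eta')^2d\eta'\Bigr)H(\eta)\,d\eta ,
$$
and impose the normalization $j(-\infty)=0$. We abbreviate $\tilde\jmath=j-j(-\infty)\one_{\xi<0}$.

\begin{lem}\label{lem:ode}
Assume that $|g|\leq C_0$ and $|H|\leq se^{-\nu\xi}$ for $\xi<0$, and that for $\xi\geq0$
$$
g\geq\tfrac12e^{-\vt_1\xi},\qquad\|g\|_{C^\e[\xi,\xi+1]}\leq C_0e^{\vt_1\xi},\qquad\|H\|_{C^\e[\xi,\xi+1]}\leq se^{2\vt_1\xi}.
$$
Then $j=\cG_gH$ satisfies, with $C=C(C_0,\e)$,
$$
|g^2j-H|\leq Cse^{-\e\xi/2}\quad(\xi\geq0),\qquad|j|\leq Cs,\quad|\tilde\jmath|\leq Cse^{(h-\nu)\xi}\quad(\xi<0).
$$
\end{lem}
\begin{proof}
For $\xi\geq0$, the number $j(\xi)$ is the mean of $(H/g^2)(\xi+x)$ with respect to a probability measure on $x>0$. Its tail is
$$
\exp\Bigl(-\int_\xi^{\xi+x}e^{h\eta}g^2d\eta\Bigr)\leq\exp\bigl(-\tfrac14e^\xi x\bigr).
$$
Moreover, $|(H/g^2)(\xi+x)-(H/g^2)(\xi)|\leq Cse^{6\vt_1(\xi+x)}x^\e$, and $6\vt_1<1/4$. Hence $|j-H/g^2|\leq Cse^{(6\vt_1-\e)\xi}$. Multiplication by $g^2$ gives the first estimate. For $\xi<0$ we have $|j(\xi)|\leq|j(0)|+\int_{-\infty}^0e^{h\eta}|H|\,d\eta\leq Cs$. The last estimate follows by integrating the differential equation.
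\end{proof}

\subsection{Linearization at the singular steady state}
We linearize at $f=1$, $\delta=0$ and allow the perturbation $\psi+E_b$ of $f$ to oscillate at $-\infty$. For $(\psi,\delta,b)\in\Xout\times\R\times\C$ set
\begin{equation}\label{Lout}
\begin{gathered}
H_0=(\ell-2k)*(\psi+E_b)+\delta/\beta_0,\qquad j_0=\cG_1H_0,\\
\Lout(\psi,\delta,b)=\bigl(\psi-2k*\psi-\tilde\jmath_0,\ j_0(-\infty)\bigr).
\end{gathered}
\end{equation}
This operator is linear over $\R$. Its kernel will be determined by the next lemma, which is a variant of Littlewood's form of the argument principle.

\begin{lem}\label{lem:count}
Let $0<x_0<\e$. Let $\Phi$ be meromorphic near the strip $x_0\leq\Rp z\leq x_0+h$, with no zeros or poles on its boundary and finitely many poles inside. Assume that $\Phi$ is polynomially bounded for large $|\Ip z|$ and that
\begin{equation}\label{diff}
\Phi(z)=(z+\beta_0)\bigl(1-2M(z)\bigr)\,\Phi(z+h),\qquad\Rp z=x_0 .
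\end{equation}
Then $\Phi$ has at least three poles in the strip, counted with multiplicity.
\end{lem}
\begin{proof}
By Lemma \ref{lem:symbol}, the coefficient in \eqref{diff} has a continuous argument $A(\theta)$ on the line $z=x_0+i\theta$, with $A(-\infty)=-\pi/2$ and $A(+\infty)=5\pi/2$. Consider the continuous function
$$
\mathfrak m(\theta)=\int_{x_0}^{x_0+h}\log|\Phi(x+i\theta)|\,dx .
$$
If $\theta$ is not the ordinate of a zero or a pole, then
$$
\mathfrak m'(\theta)=-\Ip\int_{x_0}^{x_0+h}\frac{\Phi'}\Phi(x+i\theta)\,dx=A(\theta)+2\pi n(\theta),\qquad n(\theta)\in\mathbb Z ,
$$
by \eqref{diff}. The step function $n$ jumps by $+1$ for each zero and by $-1$ for each pole. It is thus monotone for large $|\theta|$. Since $\mathfrak m(\theta)\leq C\log|\theta|$ there, we must have $\mathfrak m'(+\infty)\leq0\leq\mathfrak m'(-\infty)$. Therefore $n(+\infty)\leq-2$ and $n(-\infty)\geq1$.
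\end{proof}

\begin{prop}\label{prop:outer}
The operator $\Lout:\Xout\times\R\times\C\to\Xout\times\R$ is bounded and onto. Its kernel is spanned by an element $(\psi_*,1,b_*)$ with $b_*\neq0$.
\end{prop}
\begin{proof}
(i) By \eqref{holder} and Lemma \ref{lem:ode}, the first component of $\Lout$ equals
$$
\psi-2k*\psi+O(e^{(h-\nu)\xi})\ \text{ on }\R_-,\qquad\psi-\ell*\psi+O(1)\ \text{ on }\R_+ .
$$
The remainders are locally equicontinuous and define compact operators into $\Xout$. The compression of $I-2k*$ to $L_\infty^{\vt_2}(\R_-)$ has index $-1$. The compression of $I-\ell*$ to $L_\infty^{\vt_1}(\R_+)$ is invertible, because $\widehat\ell(\vt_1)<1$. There are three additional real unknowns and one additional equation. Hence $\Lout$ is Fredholm of index $1$.

(ii) Let $(\psi,\delta,b)\neq0$ lie in the kernel, and put $b'=bz_+/(z_++\beta_0)$. Then $j_0(-\infty)=0$ and
\begin{equation}\label{kernel}
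j_0=\psi-2k*\psi,\qquad e^{-h\xi}j_0'=j_0-H_0=\psi-\ell*\psi+E_{b'}-\delta/\beta_0 .
\end{equation}
If $j_0=0$, then $\psi=0$ by Lemma \ref{lem:conv}(i), and then $b=\delta=0$. So $j_0\neq0$.

We have $j_0=O(e^{\vt_1\xi})$ on $\R_+$. On $\R_-$,
$$
j_0(\xi)=\int_{-\infty}^\xi e^{h\eta}(E_{b'}-\delta/\beta_0)\,d\eta+O(e^{(h+\vt_2)\xi}).
$$
Consequently, $\Phi(z)=z\widehat{j_0}(z)$ extends meromorphically to $\vt_1<\Rp z<h+\vt_2$, and it is $O(|z|)$ for large $|\Ip z|$ in closed substrips. Its only possible poles are simple and lie at $h+z_\pm$ and at $h$. The first two are absent if $b=0$, and the third is absent if $\delta=0$.

We take Laplace transforms in \eqref{kernel}, treating the two half-lines separately. The transforms of an exponential over $\R_+$ and over $\R_-$ cancel after meromorphic continuation. Thus, for $\vt_1<\Rp z<\vt_2$,
$$
\Phi(z)=z\bigl(1-2M(z)\bigr)\widehat\psi(z),\qquad\Phi(z+h)=\frac z{z+\beta_0}\,\widehat\psi(z).
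$$
This gives \eqref{diff}. Choose $x_0\in(\vt_1,\vt_2)$ such that $\Phi$ has no zero on the two boundary lines. Lemma \ref{lem:count} shows that $b\neq0$ and $\delta\neq0$.

In particular, the real functional $\delta$ is injective on the kernel. The kernel therefore has dimension at most one, and (i) completes the proof.
\end{proof}

\subsection{Matching}
Since $B$ and $b_*$ do not vanish, there is a sequence $L_n=L_0+n\pi/\omega$ for which
$$
s_n:=Be^{z_+L_n}/b_*=(-1)^ne^{-n\pi\nu/\omega}s_0
$$
is real. Write $s=|s_n|\sim e^{-\nu L_n}$ and $\kappa=\frac12\min\{1,\vt_2/\nu\}$. For a small $\varrho>0$, independent of $n$, let
$$
\cB_n=\bigl\{(F_1,F_2,F_3)\in\Xin\times\Xout\times\R:\ \|F_1\|\leq s^{1+\kappa},\ \|F_2\|\leq\varrho s,\ |F_3|\leq\varrho s\bigr\}.
$$
In this subsection, constants and the symbols $O$ and $o$ are uniform on $\cB_n$ as $n\to\infty$.

Fix $\zeta\in C_c(\R)$ with $\int q'\zeta\neq0$. Given an element of $\cB_n$, Lemma \ref{lem:inner} and Proposition \ref{prop:outer} provide unique $\phi$, $\psi_0$, $b_0$ with
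\begin{equation}\label{linsolve}
\Lin\phi=F_1,\qquad\int\phi\,\zeta=0,\qquad\Lout(\psi_0,0,b_0)=(F_2,F_3).
\end{equation}
Because $z_+\notin\R$, the map $(\tau_1,\tau_2)\mapsto e^{z_+\tau_1}-1-\tau_2$ is a local diffeomorphism from $\R^2$ to $\C$ at the origin. If $\varrho$ is small, it takes the value $b_0/(s_nb_*)$ at a point with $|\tau_i|\leq1/2$ that depends continuously on $b_0$. Put
$$
L=L_n+\tau_1,\qquad(\psi,\delta,b)=(\psi_0,0,b_0)+s_n(1+\tau_2)(\psi_*,1,b_*).
$$
Then
\begin{equation}\label{match}
\Lout(\psi,\delta,b)=(F_2,F_3),\qquad b=Be^{z_+L},\qquad\|\psi\|\leq Cs,\qquad\delta/s_n\in[\tfrac12,\tfrac32].
\end{equation}
We write $q_L=q(\cdot+L)$ and $\phi_L=\phi(\cdot+L)$, and define
$$
f=q_L+\phi_L+\psi,\qquad g=k*f,\qquad\mu=1+\delta/\beta_0 .
$$
Let $\bar g=g$ on $\R_-$ and $\bar g=\max\{g,\frac12e^{-\vt_1\xi}\}$ on $\R_+$. This truncation will be removed at the end. Set $H=\mu\,\ell*f-\bar g^2$ and $j=\cG_{\bar g}H$, and let $H_0$, $j_0$ be as in \eqref{Lout}. Finally, let
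\begin{align*}
\cE&=\bar g^2(1+\tilde\jmath)-q_L-2\sqrt{q_L}\,k*\phi_L-2k*\psi-\tilde\jmath_0,\\
\cE_1&=\one_{\xi<0}\Bigl[2(\sqrt{q_L}-1)\,k*\psi+\bigl(k*(\phi_L+\psi)\bigr)^2\Bigr],\\
\cT(F_1,F_2,F_3)&=\bigl(\cE_1(\cdot-L),\ \cE-\cE_1,\ j_0(-\infty)-j(-\infty)\bigr).
\end{align*}
By construction,
$$
f-\bar g^2(1+\tilde\jmath)=F_1(\cdot+L)+F_2-\cE,\qquad j_0(-\infty)=F_3 .
$$
At a fixed point of $\cT$ we therefore have
\begin{equation}\label{fixed}
f=\bar g^2(1+j),\qquad j(-\infty)=0,\qquad j'=e^{h\xi}(f-\mu\,\ell*f).
\end{equation}

\begin{lem}\label{lem:fix}
For large $n$, the map $\cT$ has a fixed point in $\cB_n$.
\end{lem}
\begin{proof}
(i) We have $|\sqrt{q_L}-1|\leq C\min\{1,e^{-\nu(\xi+L)}\}$, $|k*\psi|\leq Cse^{\vt_2\xi}$, and $\|\phi\|\leq Cs^{1+\kappa}$. Considering $\xi<-L$ and $-L<\xi<0$ separately, we find
$$
\|\cE_1(\cdot-L)\|_{\Xin}\leq Cs\,e^{-\min\{\nu,\vt_2\}L}+Cs^2\leq Cs^{1+2\kappa}.
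$$

(ii) The function $f$ is uniformly bounded on $\R_-$. By Proposition \ref{prop:osc} and \eqref{match},
\begin{equation}\label{fest}
|f-1|\leq Cs\,(e^{-\nu\xi}+e^{\vt_1\xi}),\qquad|f-1-E_b-\psi|\leq o(s)\,(1+e^{-3\nu\xi/2}).
\end{equation}
The first bound and \eqref{holder} give $\|g-1\|_{C^\e[\xi,\xi+1]}\leq Cse^{\vt_1\xi}$ for $\xi\geq0$. The same holds for $\bar g$, since the truncation can be active only where $se^{\vt_1\xi}\geq c>0$. Hence both $(\bar g,H)$ and $(1,H_0)$ satisfy the assumptions of Lemma \ref{lem:ode}, with $Cs$ in place of $s$.

On every bounded interval, \eqref{fest} shows that $\bar g=g=1+O(s)$ for large $n$, and that $H=H_0+o(s)$. Fix $\xi_1>0$. For $\xi\leq\xi_1$, the integrands that define $j/s$ and $j_0/s$ are dominated by
$$
Ce^{(h-\nu)\eta}\ \text{ if }\eta<0,\qquad C\exp\bigl((h+2\vt_1)\eta-\tfrac14(e^\eta-e^{\xi_1})_+\bigr)\ \text{ if }\eta\geq0 .
$$
For fixed $\eta$ their difference tends to zero, uniformly in $\xi$. It follows that $j-j_0=o(s)$ uniformly on $[-\infty,\xi_1]$. So the third component of $\cT$ is $o(s)$. Expanding $g^2=(\sqrt{q_L}+k*(\phi_L+\psi))^2$, we also obtain $\cE-\cE_1=o(s)$ on bounded intervals.

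(iii) On $\R_-$, Lemma \ref{lem:ode} gives
$$
|\cE-\cE_1|=|g^2\tilde\jmath-\tilde\jmath_0|\leq Cse^{(h-\nu)\xi}.
$$
On $\R_+$ it gives $\bar g^2(1+j)=\mu\,\ell*f+O(s)$ and $j_0=(\ell-2k)*\psi+O(s)$. There we also have $q_L=1+O(s)$ and $\ell*f=1+\ell*\psi+O(s)$. Hence
$$
|\cE|\leq|(\mu-1)\,\ell*\psi|+Cs\leq Cs\,(1+se^{\vt_1\xi}),\qquad\xi\geq0 .
$$
Since $h-\nu>\vt_2$ and $\vt_1>0$, these two bounds and (ii) imply $\|\cE-\cE_1\|_{\Xout}=o(s)$. Thus $\cT(\cB_n)\subset\cB_n$ for large $n$.

(iv) The set $\cB_n$ is convex, compact and metrizable in the weak-$*$ topology. Consider a weak-$*$ convergent sequence in it. The corresponding solutions of \eqref{linsolve} are bounded, and each of their weak-$*$ limit points solves the limiting system. By uniqueness they converge. Hence $L$, $\delta$ and $b$ converge, and the convolutions of $\phi_L$ and $\psi$ with $k$ and $\ell$ converge locally uniformly. By dominated convergence, the components of $\cT$ converge almost everywhere, and so in the weak-$*$ sense. The Schauder--Tychonoff theorem now applies.
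\end{proof}

\begin{theorem}\label{thm:profiles}
Let $0<\e<1/3$. For every large $n$ there is a profile with an exponent $\beta_n\in(0,1-\e)$, and
$$
|\beta_n-(1-2\e)|\sim e^{-n\pi\nu/\omega}.
$$
In particular, \eqref{W0} has self-similar solutions \eqref{wstar} with infinitely many different exponents.
\end{theorem}
\begin{proof}
Take a fixed point of $\cT$ and set $\beta_n=\beta_0+\delta$. The estimate for $\beta_n$ is contained in \eqref{match}.

By \eqref{fixed} and Lemma \ref{lem:ode}, $f-\mu\,\ell*f=O(se^{-\e\xi/2})$ on $\R_+$. Now
$$
(\ell*f)'=\beta_0(f-\ell*f)=\delta\,\ell*f+\beta_0(f-\mu\,\ell*f),\qquad(\ell*f)(0)=1+O(s).
$$
Integration gives
\begin{equation}\label{far}
f=e^{\delta\xi}\bigl(C_n+O(se^{-\e\xi/4})\bigr)\quad\text{on }\R_+,\qquad C_n=1+O(s).
\end{equation}
On $\R_-$ we have $f=g^2(1+O(s))\geq0$ and $f=1+O(se^{-\nu\xi})$. As $k$ is a probability density, it follows that $g>0$ everywhere, and that $g\geq\frac12e^{\delta\xi}\geq\frac12e^{-\vt_1\xi}$ on $\R_+$ for large $n$. Thus $\bar g=g$, $f>0$, and \eqref{P} holds with $J=1+j$.

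For fixed $n$ we have $f\in\Xout$. Hence $g\in L_\infty^{\vt_2}$ and $f=O(e^{2\vt_2\xi})$ on $\R_-$. Since $2\vt_2>\e$, \eqref{endpoint} improves this to $f=O(e^{2\e\xi})$. So $R(y)=|y|^{-2\e}f(\log|y|)$ is bounded near $0$. Then $\cI R$ is continuous and positive. As $J\to1$ for $y\to0$, the function $R=J(\cI R)^2$ is continuous and positive as well, and \eqref{profile} holds on $\R$. By \eqref{far}, $|y|^{1-\beta_n}R\to C_n$ at infinity.
\end{proof}

\section{\bf Finite Time Blow-up}

Fix a profile with exponent $\beta\in(0,1-\e)$, and let $w_*$ be given by \eqref{wstar}. Put
$$
\sigma=1-\e-\beta>0,\qquad d(x,t)=\max\{|x|,|t|^{1/m}\},\qquad D_r\phi(x,t)=\phi(rx,r^mt),
$$
and note that $m=2-2\sigma$. The functions $w_*$, $\partial_xw_*$, $\partial_x^2w_*$, $\partial_tw_*$ and $v_*:=\cD w_*$ are continuous on $\overline\bH\setminus\{0\}$ and homogeneous with respect to $D_r$. Moreover,
$$
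\partial_x^2w_*\sim d^{\beta-1},\qquad v_*\sim d^{-\sigma}.
$$

\subsection{Linearization at a self-similar solution}
The linearization of \eqref{W0} at $w_*$ is
$$
\cA_*\phi=\phi_t-a_*\phi_{xx}+e_*\cD\phi,\qquad a_*=v_*^{-2}\sim d^{2\sigma},\quad e_*=2v_*^{-3}\partial_x^2w_*\sim d^{\beta-1+3\sigma}.
$$
It satisfies $\cA_*D_r=r^mD_r\cA_*$. Fix $p>3/\e$ and $\alpha_0\in(1-\e,1-3/p)$. We use two standard facts \cite[Lemma II.3.3, Theorem IV.9.1]{LSU}. On a rectangle, $W_p^{2,1}$ embeds compactly into the parabolic H\"older space of order $1+\alpha_0$. If $\tilde a$ is continuous and positive on the closed rectangle, then $\phi_t-\tilde a\phi_{xx}=F$, with zero initial and lateral data, has a bounded solution operator from $L_p$ to $W_p^{2,1}$.

Let $\Sigma=\{(x,t)\in\bH:1/2<d<1\}$. Its dilates will be called shells. Define spaces $X^\gamma$ and $Y^\gamma$ of functions on $\bH$ by the norms
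\begin{equation}\label{norms}
\|\phi\|_{X^\gamma}=\sup_{r>0}r^{-\gamma}\|D_r\phi\|_{W_p^{2,1}(\Sigma)},\qquad\|F\|_{Y^\gamma}=\sup_{r>0}r^{m-\gamma}\|D_rF\|_{L_p(\Sigma)}.
\end{equation}
For $1<\gamma<2-\e$ we have
\begin{equation}\label{Dest}
|\phi|\leq Cd^\gamma\|\phi\|_{X^\gamma},\qquad|\phi_x|\leq Cd^{\gamma-1}\|\phi\|_{X^\gamma},\qquad|\cD\phi|\leq Cd^{\gamma-2+\e}\|\phi\|_{X^\gamma}.
\end{equation}
To see the last bound, scale to $d=1$. In the integral defining $\cD$, use the $C^{1+\alpha_0}$ estimate for $z\leq1/4$ and the first bound for $z>1/4$. In particular, $\cA_*:X^\gamma\to Y^\gamma$ is bounded.

\begin{prop}\label{prop:right}
There is a $\gamma\in(1+\beta,2-\e)$ for which $\cA_*:X^\gamma\to Y^\gamma$ has a bounded right inverse $\cR_*$.
\end{prop}
\begin{proof}
(i) Choose $\chi,\tilde\chi\in C_c^\infty(\R^2)$ supported in $\{1/2<d<1\}$, with $\int_0^\infty D_r\chi\,dr/r=1$ away from the origin and $\tilde\chi=1$ on the support of $\chi$. Let $S$ be the solution operator on $(-1,1)\times(-1,0)$ for a coefficient $\tilde a$ that equals $a_*$ on $\Sigma$. Put
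$$
\cR_0F=\int_0^\infty r^mD_r^{-1}\bigl[\tilde\chi\,S(\chi D_rF)\bigr]\frac{dr}r .
$$
At each point only the values $d<r<2d$ contribute, so $\cR_0:Y^\gamma\to X^\gamma$ is bounded. We have $\cA_*\cR_0=I+\cK$, where $\cK$ consists of $e_*\cD\cR_0$ and the first order commutators with $\tilde\chi$. The operator $\cK$ commutes with every $D_r$ and is bounded on $Y^\gamma$ for all $\gamma\in(1,2-\e)$. The compact embedding and the proof of \eqref{Dest} give the following property.

\begin{itemize}
\item[(C)] If $(F_n)$ is bounded in $Y^\gamma$ and tends to $0$ weakly in $L_p$ on every shell, then $\cK F_n\to0$ strongly in $L_p$ on every shell.
\end{itemize}

It suffices to invert $I+\cK$ on some $Y^\gamma$ with $\gamma>1+\beta$. We may work with complex functions and take real parts at the end.

(ii) Fix $\lambda>1$ and let $E=L_p(\bH\cap\{1\leq d<\lambda\})$. Identify $F$ with the sequence of the restrictions $F_i\in E$ of $D_{\lambda^i}F$, $i\in\mathbb Z$. The norm of $Y^\gamma$ is equivalent to $\sup_i\lambda^{-i(\gamma-m)}\|F_i\|$. By dilation invariance and (C),
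$$
(\cK F)_i=\sum_lK_lF_{i-l}
$$
with compact operators $K_l$ on $E$. They satisfy $\|K_l\|\leq C_\gamma\lambda^{l(\gamma-m)}$ for every $\gamma\in(1,2-\e)$. Hence $K(\zeta)=\sum_lK_l\zeta^{-l}$ is holomorphic and compact-valued on the annulus $\lambda^{1-m}<|\zeta|<\lambda^{2-\e-m}$. If $I+K(\zeta)$ is not invertible, there is an $F\neq0$ with $F+\cK F=0$ and $D_\lambda F=\zeta F$.

(iii) Fix $\gamma'\in(1,2-\e)$. We claim that $I+K(-\lambda^{\gamma'-m})$ is invertible if $\lambda$ is close to $1$. Otherwise there are $\lambda_n\downarrow1$ and functions $F^{(n)}$ with
$$
\|F^{(n)}\|_{Y^{\gamma'}}=1,\qquad F^{(n)}=-\cK F^{(n)},\qquad D_{\lambda_n}F^{(n)}=-\lambda_n^{\gamma'-m}F^{(n)}.
$$
Testing the last relation against a fixed smooth function shows that $F^{(n)}\to0$ weakly on shells. By (C) the convergence is strong. The last relation also shows that the supremum in \eqref{norms} can be restricted to $1\leq r\leq\lambda_n$. Thus $\|F^{(n)}\|_{Y^{\gamma'}}\to0$, a contradiction.

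(iv) Fix such a $\lambda$. By the analytic Fredholm theorem \cite[Lemma VII.6.13]{DS}, $I+K(\zeta)$ is invertible outside a discrete subset of the annulus. Choose $\gamma\in(1+\beta,2-\e)$ such that the circle $|\zeta|=\lambda^{\gamma-m}$ avoids this set. The Laurent series of $(I+K(\zeta))^{-1}$ converges absolutely on that circle. Convolution with its coefficients is a bounded inverse of $I+\cK$ on $Y^\gamma$.
\end{proof}

\subsection{The periodic problem}
Fix $\gamma$ as in Proposition \ref{prop:right}, and put $\eta=\gamma-1-\beta\in(0,\sigma)$. Equation \eqref{W} is invariant under
\begin{equation}\label{scaling}
w\mapsto N^{2-\e}w(x/N,t/N^2).
\end{equation}
We use this to work on a long torus.

Let $\bar w\in C^\infty(\T)$ and $x_0\in\T$ be given. For an integer $N\geq4$ set
$$
\Omega=(\R/2N\mathbb Z)\times(-1,0),\qquad\bar w_N(x)=N^{2-\e}\bar w(x_0+x/N).
$$
We represent $x$ in $[-N,N)$ and write $\d=\min\{d,1\}$. Note that $\bar w_N''$ and $\cD\bar w_N$ are bounded and Lipschitz continuous uniformly in $N$. \emph{All constants in the following construction are independent of $N$.}

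The norms of the spaces $X$ and $Y$ of functions on $\Omega$ are defined as in \eqref{norms}, with the supremum taken over $r\leq1$. To these we add the supremum of the $W_p^{2,1}$ norms, respectively the $L_p$ norms, over the unit squares in $\Omega\cap\{|x|\geq1/2\}$. Then \eqref{Dest} holds in $X$, with $\d$ in place of $d$. Moreover,
\begin{equation}\label{small}
\bigl\|\one_{t>-t_1}\,\d^{\gamma-m+\sigma-\eta}\bigr\|_Y\to0\qquad\text{as }t_1\to0 .
\end{equation}
Indeed, the shells with $r\leq r_1$ contribute $O(r_1^{\sigma-\eta})$, and the rest contributes $O((t_1r_1^{-m})^{1/p})$.

Choose $\chi_*\in C_c^\infty((-2,2))$ with $\chi_*=1$ on $[-1,1]$. Our approximate solution is
$$
w_0=\bar w_N+\chi_*w_*,
$$
extended periodically. Put $v_0=\cD w_0$, $a_0=a(v_0)$ and $e_0=-a'(v_0)\partial_x^2w_0$. On $\{d\leq1/2\}$ we have $v_0=v_*+O(1)$ and $\partial_x^2w_0=\partial_x^2w_*+O(1)$. Away from the origin, $v_0$, $\partial_x^2w_0$ and $\partial_tw_0$ are bounded and uniformly continuous. Since $1-\beta>\sigma$, it follows that
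\begin{equation}\label{coef}
a_0=a_*\bigl(1+O(d^\sigma)\bigr),\qquad e_0=e_*\bigl(1+O(d^\sigma)\bigr)\qquad\text{on }\{d\leq1/2\}.
\end{equation}
As $w_*$ solves \eqref{W0} and $\gamma-m+\sigma-\eta=\beta-1+3\sigma$, we also have
\begin{equation}\label{err}
|\cN(w_0)|+|e_0|\leq C\d^{\gamma-m+\sigma-\eta}\qquad\text{on }\Omega .
\end{equation}
Write
$$
\cN(w_0+\phi)=\cN(w_0)+\cA_0\phi+\cQ(\phi),\qquad\cA_0\phi=\phi_t-a_0\phi_{xx}+e_0\cD\phi .
$$
By \eqref{Dest}, $|\cD\phi|\leq C\|\phi\|_X\,\d^{\eta-\sigma}$. For small $\|\phi\|_X$ we thus have
\begin{equation}\label{vsize}
1+|v_0+\cD\phi|\sim\d^{-\sigma}.
\end{equation}
Together with $|a^{(i)}(v)|\leq C(1+|v|)^{-2-i}$ and $|\partial_x^2w_0|\leq C\d^{\beta-1}$, this gives
\begin{equation}\label{quad}
\|\cQ(\phi)-\cQ(\phi')\|_Y\leq C\bigl(\|\phi\|_X+\|\phi'\|_X\bigr)\|\phi-\phi'\|_X
\end{equation}
for small $\phi,\phi'\in X$.

\begin{lem}\label{lem:param}
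There is a bounded operator $\cR:Y\to X$ such that $\|\one_{t>-t_1}(\cA_0\cR-I)\|_{Y\to Y}\leq1/3$ for all small $t_1>0$.
\end{lem}
\begin{proof}
Let $r_0<1/4$ and $\chi_0=\one_{d<r_0}$. Take smooth cut-off functions $\chi_1,\chi_2$ such that $\chi_1=1$ on $\{d\leq r_0\}$, $\chi_1=0$ on $\{d\geq2r_0\}$, $\chi_2=1$ on $\{d\geq r_0\}$, and $\chi_2=0$ on $\{d\leq r_0/2\}$. Let $\tilde a$ be a uniformly continuous function, bounded above and below by positive constants, that equals $a_0$ on $\{d\geq r_0/2\}$.

Patch together the solution operators of $\partial_t-\tilde a\partial_x^2$ on unit squares by a partition of unity in $x$. This yields an operator $S_0$, bounded from uniformly local $L_p$ to uniformly local $W_p^{2,1}$, for which $(\partial_t-\tilde a\partial_x^2)S_0F-F$ is pointwise bounded by a multiple of the norm of $F$. Define
$$
\cR F=\chi_1\phi_1+\chi_2\phi_2,\qquad\phi_1=\cR_*(\chi_0F),\quad\phi_2=S_0\bigl((1-\chi_0)F\bigr),
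$$
with $\chi_1\phi_1$ extended periodically. We claim that
$$
\cA_0\cR F=F+\chi_1(a_*-a_0)\,\partial_x^2\phi_1+\cE_0,\qquad|\cE_0|\leq C(r_0)\|F\|_Y\,\d^{\gamma-m+\sigma-\eta}.
$$
On $\{d\geq r_0/2\}$, the remainder $\cE_0$ consists of terms of order at most one and of terms containing $\cD$. These are bounded by \eqref{Dest}. On $\{d<r_0/2\}$,
$$
\cE_0=(e_0-e_*)\,\cD\phi_1+e_0\,(\cD\cR F-\cD\phi_1).
$$
There $\cD\cR F-\cD\phi_1$ is bounded by $C(r_0)\|F\|_Y$, because $\chi_1(\cdot,t)=1$ on $[-r_0,r_0]$ and $\chi_2\phi_2$ is bounded in $C^{1+\alpha_0}$. The claim now follows from \eqref{Dest}, \eqref{coef} and \eqref{err}.

By \eqref{coef}, $\|\chi_1(a_*-a_0)\partial_x^2\phi_1\|_Y\leq Cr_0^\sigma\|F\|_Y$ with $C$ independent of $r_0$. Fix $r_0$ such that $Cr_0^\sigma\leq1/4$, and apply \eqref{small} to $\cE_0$.
\end{proof}

\begin{prop}\label{prop:solve}
There are $t_1>0$ and $C$, independent of $N$, and a function $\phi\in X$ with $\|\phi\|_X\leq C$, such that \eqref{vsize} holds and $w=w_0+\phi$ is a smooth solution of \eqref{W} for $-t_1<t<0$.
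\end{prop}
\begin{proof}
Consider the map
$$
F\mapsto\one_{t>-t_1}\bigl(F-\cN(w_0+\cR F)\bigr)=-\one_{t>-t_1}\bigl(\cN(w_0)+(\cA_0\cR-I)F+\cQ(\cR F)\bigr).
$$
By Lemma \ref{lem:param} and \eqref{quad}, it has Lipschitz constant at most $1/2$ on a small ball of $Y$, whose radius does not depend on the small number $t_1$. By \eqref{small} and \eqref{err}, its value at $0$ tends to $0$ with $t_1$. It therefore has a fixed point $F$ in this ball if $t_1$ is small. With $\phi=\cR F$ we get $\cN(w)=0$ for $t>-t_1$.

For $t<0$ the function $w$ is locally in $W_p^{2,1}$. Hence $a(\cD w)$ is positive and H\"older continuous. Since $\cD$ has order less than two, repeated use of the Schauder estimates shows that $w$ is smooth.
\end{proof}

Smooth solutions of \eqref{PM} are determined by their initial values. This follows from the $L_2$ estimate for the difference of two solutions, in which the term containing $\partial^{1-\e}$ is of lower order. We can now prove the main result.

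\begin{theorem}\label{thm:blowup}
Let $0<\e<1/3$, let $\beta$ be any of the exponents $\beta_n$ of Theorem \ref{thm:profiles}, and put $m=2\beta+2\e$. Given $\bar u\in C^\infty(\T)$, $x_0\in\T$, $\alpha\in(0,1-\e)$ and $\varrho>0$, there are a time $T\in(0,\varrho)$ and a solution
$$
u\in C^\infty\bigl(\T\times[0,T)\bigr)\cap C\bigl(\T\times[0,T]\bigr)
$$
of \eqref{PM} with $\|u(\cdot,0)-\bar u\|_{C^\alpha}<\varrho$ that becomes singular at $(x_0,T)$. More precisely, with $d_T=\max\{|x-x_0|,(T-t)^{1/m}\}$, the following hold.
\begin{itemize}
\item[(i)] The diffusivity degenerates at $(x_0,T)$ and nowhere else:
$$
a(\partial^{1-\e}u)\sim d_T^{\,2(1-\e-\beta)}\qquad\text{on }\T\times[0,T).
$$
\item[(ii)] There are $\eta,A>0$ and an odd, strictly increasing function $U_*$, with $y^{-\beta}U_*(y)\to A$ as $y\to\infty$, such that near $(x_0,T)$
$$
u(x,t)=u(x_0,T)+(T-t)^{\beta/m}\,U_*\Bigl(\frac{x-x_0}{(T-t)^{1/m}}\Bigr)+O(d_T^{\,\beta+\eta}).
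$$
\item[(iii)] We have $\|\partial_xu(\cdot,t)\|_\infty\geq c\,(T-t)^{-(1-\beta)/m}$ for $t$ near $T$, with $c>0$, and
$$
u(x,T)=u(x_0,T)+A\operatorname{sign}(x-x_0)\,|x-x_0|^\beta+O(|x-x_0|^{\beta+\eta}).
$$
\end{itemize}
\end{theorem}
\begin{proof}
Write $\bar u=c_0+\bar w'$ with $\bar w\in C^\infty(\T)$, and let $w$ be given by Proposition \ref{prop:solve}. By \eqref{scaling},
$$
u(x,t)=c_0+N^{\e-1}\,w_x\bigl(N(x-x_0),N^2(t-T)\bigr),\qquad T=\frac{t_1}{2N^2},
$$
is a smooth solution of \eqref{PM} on $\T\times[0,T)$. Its initial value satisfies
$$
u(x,0)-\bar u(x)=N^{\e-1}\,\Theta\bigl(N(x-x_0)\bigr),\qquad\Theta=\partial_x(\chi_*w_*+\phi)(\cdot,-t_1/2).
$$
Since $t_1$ does not depend on $N$, the function $\Theta$ is bounded in $C^{1-\e}$ uniformly in $N$. Hence $\|u(\cdot,0)-\bar u\|_{C^\alpha}\leq CN^{\alpha+\e-1}$. We fix $N$ so large that this bound and $T$ are less than $\varrho$.

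Assertion (i) is \eqref{vsize}. The function $w_x$ extends continuously to $t=0$. Near the origin, \eqref{Dest} and $\beta+\eta<1$ give
$$
w_x=\bar w_N'(0)+\partial_xw_*+O(d^{\beta+\eta}).
$$
In view of \eqref{wstar} this is (ii), with $U_*$ a rescaled copy of $U$. Comparing the values of $u$ at $x_0$ and at $x_0+(T-t)^{1/m}$ gives the gradient bound in (iii). Letting $t\to T$ in (ii) gives the expansion of $u(\cdot,T)$.
\end{proof}

\begin{remark}
Regarded as functions of one coordinate, these solutions also solve $\partial_tu=\operatorname{div}\bigl(a(|\nabla^{1-\e}u|)\nabla u\bigr)$ on the torus of any dimension, where $\nabla^{1-\e}$ has the symbol $i\pi n|n|^{-\e}$. In the plane they describe the formation of a straight edge. The two-dimensional variant in \cite{GS}, in which the fractional integral acts on $|\nabla u|$, is not covered.
\end{remark}

\begin{remark}
The edge in Theorem \ref{thm:blowup} is a cusp and not a jump, and no stability of the singularity is asserted. For $\e>1/3$ the equation $(-\partial_y^2)^{\e/2}Q=Q^2$ has no positive bounded solution \cite{CLO}, so the present mechanism is not available. Whether smooth solutions of \eqref{PM} are global for $\e\geq1/3$ remains open.
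\end{remark}

\end{document}
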